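\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\artanh}{artanh}

\title{Optimal Boosting Rates of Decision Trees\\ Grown with Gini Impurity or Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
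Kearns and Mansour proved in 1996 that greedy decision trees are boosting algorithms: splits with advantage $\gamma$ over random guessing are combined into a classifier with arbitrarily small error $\eps$. Their bound on the size of the tree is exponential in $1/\eps$ for the Gini impurity of CART, quasi-polynomial for entropy, and polynomial only for a square-root impurity designed for the purpose. Whether the two standard criteria are really this much slower has remained open. We show that they are not. For every $\gamma$, Gini impurity reaches error $\eps$ within $(1/\eps)^{3/\gamma^2}$ splits and entropy within $(1/\eps)^{6/\gamma^2}$ splits. More precisely, for every impurity with regular curvature, the worst-case exponent of $1/\eps$ is $(\log 2)/(2\gamma^2)+O(1)$, which is within an additive constant of the exponent for globally optimal trees. We also obtain an oracle inequality that needs no weak learning assumption, and polynomial guarantees for multiclass and noisy labels. The proofs rest on a fractional power sum over the leaves, which we show that greedy splits cannot increase.
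\end{abstract}

\section{Introduction}

Classification trees are almost always grown with Gini impurity or entropy. The theory of boosting gives a reason to distrust both. Its guarantees for these criteria are superpolynomial in the inverse of the target error, while a third and rarely used criterion has a polynomial guarantee. The usual explanation is that Gini impurity and entropy are not concave enough at nearly pure nodes.

In this paper, we show that this ranking comes from the analysis and not from the algorithms. Without any modification, both standard criteria boost at a polynomial rate, and the leading constant in the exponent is the best that any decision tree can achieve. The same holds for a large class of impurities, so the choice among them affects only lower order terms of the exponent.

\subsection{Background and Prior Work}\label{sec:prior}

Let $P$ be a distribution of a pair $(x,y)\in\X\times\{-1,1\}$, and let $\cH$ be a class of measurable \emph{tests} $h:\X\to\{-1,1\}$. Thresholds of single coordinates give axis-aligned trees, and halfspaces give oblique trees. A test divides a node $t\subseteq\X$ into $t_L=t\cap\{h=1\}$ and $t_R=t\cap\{h=-1\}$. Write $w(t)=P(x\in t)$ and $q(t)=P(y=1\mid x\in t)$. A greedy tree chooses its splits by maximizing the \emph{gain}
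\begin{equation}\label{eq:gain}
\Delta(h,t)=w(t)G(q(t))-w(t_L)G(q(t_L))-w(t_R)G(q(t_R)).
\end{equation}
The \emph{impurity} $G:[0,1]\to[0,1]$ is continuous, concave and symmetric about $1/2$, with $G(0)=0$ and $G(1/2)=1$. CART uses the Gini impurity $4q(1-q)$ \citep{breiman}. The information gain underlying ID3 and C4.5 uses the binary entropy \citep{quinlan}.

\citet{km} studied these algorithms under the \emph{weak hypothesis assumption}: $y=f(x)$, and for some $\gamma\in(0,1/2]$,
\begin{equation}\label{eq:wha}
\text{every distribution $Q$ on $\X$ admits $h\in\cH$ with } Q(h\neq f)\le \tfrac12-\gamma .
\end{equation}
Their bounds for Gini impurity and entropy appear in Table~\ref{tab}. For the square-root impurity $2\sqrt{q(1-q)}$, they proved the bound $(1/\eps)^{O(1/\gamma^2)}$ and showed that this form is optimal for decision trees. They left open whether the standard criteria attain it, or indeed any bound polynomial in $1/\eps$.

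\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Impurity & Kearns and Mansour & Theorem~\ref{thm:main} & Theorem~\ref{thm:sharp}\\
\midrule
Gini & $\exp(O(1/(\gamma^2\eps^2)))$ & $(1/\eps)^{3/\gamma^2}$ & $(1/\eps)^{(\log 2)/(2\gamma^2)+O(1)}$\\
Entropy & $(1/\eps)^{O(\log(1/\eps)/\gamma^2)}$ & $(1/\eps)^{6/\gamma^2}$ & $(1/\eps)^{(\log 2)/(2\gamma^2)+O(1)}$\\
\bottomrule
\end{tabular}
\caption{Number of splits that suffices for error $\eps$ under \eqref{eq:wha}. Theorem~\ref{thm:lower} gives a lower bound for all trees that matches the last column.}
\label{tab}
\end{table}

The gap between the three bounds has shaped later work. \citet{dkm} examined it experimentally, and \citet{nn} found a similar ranking from a computational standpoint. \citet{nh} sharpened the constant for the square-root impurity and weighed its better guarantee against its cost in privacy. \citet{mm} showed how to charge a multiway split for the number of leaves it creates. \citet{mnw} treated general proper losses and \citet{blmt} treated adversarial noise, in both cases with trees of size exponential in $1/(\gamma^2\eps^2)$. We know of no earlier bound polynomial in $1/\eps$ for Gini impurity or entropy under \eqref{eq:wha}.

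\subsection{Linear Expansions of Tests}

Our oracle inequality and our guarantee for noisy labels draw on the analysis of oblique regression trees by \citet{cck}, which builds on \citet{klusowski}. They view CART as an orthogonal greedy algorithm, in which each gain is a squared correlation with a normalized stump. The best stump does at least as well as an average over the stumps that make up a comparison function. The gain is therefore large wherever the tree lags behind a function of small variation norm. The corresponding library for us is
\[
\cG=\Big\{g=\alpha_0+\sum_{l=1}^{M}\alpha_lh_l:\ \alpha_l\in\mathbb R,\ h_l\in\cH,\ M\ge1\Big\},
\]
and $\|g\|$ denotes the infimum of $\sum_{l\ge1}|\alpha_l|$ over all such representations.

Applied level by level under \eqref{eq:wha}, their argument gives error $O(1/(\gamma^2D))$ at depth $D$, and hence size $\exp(O(1/(\gamma^2\eps)))$. They also observe that the rate becomes polynomial if the nodes are balanced and a power sum of local variation norms over the leaves stays bounded. These two properties of the fitted tree are assumed in their work. Our main step is to \emph{prove} a bound on a suitable power sum for classification trees, from greedy optimality and without any balance condition.

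\section{Main Results}

\subsection{Notation and Assumptions}

Logarithms are natural unless a base is shown, and $\sigma(p)=\sqrt{p(1-p)}$. A node is a finite intersection of sets $\{h=\pm1\}$, and the root is $\X$. Nodes of probability zero contribute zero to all sums. We write $t\in T$ when $t$ is a leaf of the tree $T$, and $|T|$ for the number of leaves. Each leaf predicts its majority label. Set
\[
s(t)=2\sigma(q(t)),\qquad \err(t)=w(t)\min\{q(t),1-q(t)\},\qquad \err(T)=\sum_{t\in T}\err(t).
\]
We drop the argument $t$ when it is clear. Note that
\begin{equation}\label{eq:err}
\err(t)\le ws^2/2,\qquad \err(t_L)+\err(t_R)\le\err(t).
\end{equation}

A node is \emph{mixed} if $\err(t)>0$. For a mixed node and a test $h$, define
\begin{gather*}
u=P(h=1\mid x\in t,\,y=1),\qquad v=P(h=1\mid x\in t,\,y=-1),\\
\tau=qu+(1-q)v,\qquad \chi=\frac{(u-v)^2}{\tau(1-\tau)},
\end{gather*}
with $\chi=0$ if $\tau\in\{0,1\}$. Thus $\tau$ is the fraction of the node sent to $t_L$. The \emph{advantage} available at $t$ is $\gamma(t)=\frac12\sup_{h\in\cH}|u-v|$.

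\begin{assumption}[Weak hypotheses at every node]\label{as:weak}
There is $\gamma\in(0,1/2]$ such that $\gamma(t)\ge\gamma$ for every mixed node $t$.
\end{assumption}

As Kearns and Mansour noted, \eqref{eq:wha} implies this condition. Indeed, if $Q$ gives equal weight to the two classes within $t$, then $Q(h\ne f)=\frac12-\frac12(u-v)$.

\subsection{Computational Framework}

We use the top-down algorithm of \citet{km}, with the slackness parameter $\kappa\in(0,1]$ of \citet{cck} to allow inexact search. Let $T_1$ be the root. The tree $T_{N+1}$ is obtained from $T_N$ by any one split whose gain $\Delta_N$ satisfies
\begin{equation}\label{eq:greedy}
\Delta_N\ge\kappa\sup_{t\in T_N,\ h\in\cH}\Delta(h,t).
\end{equation}
If the supremum is zero, then $T_{N+1}=T_N$ and $\Delta_N=0$. Exhaustive search is the case $\kappa=1$, where we assume that the supremum is attained. Ties may be broken arbitrarily. The distribution $P$ may be an empirical measure, in which case $\err$ is the training error.

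The gains are nonnegative and telescope, so their sum is at most one. Hence
\begin{equation}\label{eq:small}
\text{for every $N$ there is $N'\le N$ with }\Delta_{N'}\le 1/N .
\end{equation}

\subsection{A Power Sum over the Leaves}

For a small $\eta>0$, consider
\[
\Phi_\eta(T)=\sum_{t\in T}\big(w(t)s(t)\big)^{1-\eta}.
\]
At $\eta=0$ this is the square-root impurity of the tree. The exponent $1-\eta$ adds a charge for breaking a node into small pieces. If $\Phi_\eta$ is bounded, then small gains force a small error. The reason is that a leaf offers a gain of order at least $\gamma^2ws^4$, while
\begin{equation}\label{eq:interp}
ws^2\le (ws)^{1-\eta}(ws^4)^{\eta},\qquad 0<\eta\le 1/3 .
\end{equation}

To follow $\Phi_\eta$ through a split, put
\[
A=\sqrt{uv},\qquad B=\sqrt{(1-u)(1-v)}.
\]
The values of $ws$ at the two children are $A$ and $B$ times its value at the parent. The contribution of the node to $\Phi_\eta$ is therefore multiplied by $A^{1-\eta}+B^{1-\eta}$.

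\begin{lemma}[Splitting inequality]\label{lem:split}
Let $\omega(x)=x/(1+\sqrt x)$ and $0<\eta\le1/12$. For every mixed node and every test,
\[
A^{1-\eta}+B^{1-\eta}\le 1-3\sigma(\tau)\Big(\frac{\omega(\chi)}{16}-\eta\Big).
\]
In particular, $A^{1-\eta}+B^{1-\eta}\le1$ whenever $\chi\ge48\eta$.
\end{lemma}

The Gini gain equals $ws^4\chi/4$. Earlier analyses lose because the factor $s^4$ is small at nearly pure nodes. But this factor is common to all tests at the node, so it plays no part in the choice among them, and the selected test has $\chi\ge16\kappa\gamma^2$. That test may be very unbalanced and make little progress. Lemma~\ref{lem:split} says that its progress still covers the charge for the new leaf.

\subsection{Training Error Bounds}

Let $K=3$ for Gini impurity and $K=6$ for entropy. Our first theorem answers the question in Section~\ref{sec:prior}.

\begin{theorem}[Polynomial boosting]\label{thm:main}
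Let $G$ be Gini impurity or entropy, and let Assumption~\ref{as:weak} hold. Then, for every $N\ge1$,
\[
\err(T_N)\le N^{-\kappa\gamma^2/K}.
\]
\end{theorem}

The averaging argument of \citet{cck} lets us remove Assumption~\ref{as:weak} and compete with any member of $\cG$. Define the normalized hinge loss
\[
L(g,t)=\tfrac12\E\big[(1-yg(x))_+\one(x\in t)\big],\qquad L(g)=L(g,\X).
\]
If $g$ takes the values $\pm1$, then $L(g)$ is its misclassification probability.

\begin{theorem}[Training error without weak learning]\label{thm:train}
Let $G$ be Gini impurity or entropy, and let $P$ be arbitrary. For every $g\in\cG$ with $\|g\|>0$, every $\theta\in(0,1)$ and every $N\ge1$,
\begin{equation}\label{eq:train}
\err(T_N)\le\frac{L(g)}{1-\theta}+N^{-\eta},\qquad \eta=\frac{\kappa\theta^2}{4K\|g\|^2}.
\end{equation}
\end{theorem}

\begin{remark}[Order of growth]
Many implementations split every node whose best gain exceeds a threshold $\zeta$, in no particular order. Such a tree has at most $1+1/\zeta$ leaves. Under Assumption~\ref{as:weak}, the proof of Theorem~\ref{thm:main} bounds its error by $\zeta^{\gamma^2/K}$.
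\end{remark}

The next result marks two limits. First, the depth bound $O(1/(\gamma^2\eps))$ for CART is sharp, so Theorem~\ref{thm:main} cannot be obtained by counting levels. Second, the theorem fails for the \emph{gain ratio}, which is the information gain divided by the entropy of $(\tau,1-\tau)$. We consider this ratio without the additional safeguards of the C4.5 software.

\begin{proposition}[Depth and gain ratio]\label{prop:limits}
Let $\gamma\in(0,1/4]$ be rational and let $\eps\in(0,1/8]$. There are finite problems satisfying \eqref{eq:wha} on which, to reach error $\eps$ by exhaustive search,
\begin{enumerate}
\item[(i)] Gini impurity needs depth at least $\frac12\lfloor 1/(44\gamma^2\eps)\rfloor$;
\item[(ii)] the gain ratio needs at least $\frac12\lfloor(\eps/e)\exp(1/(88\gamma^2\eps))\rfloor$ splits.
\end{enumerate}
\end{proposition}

\subsection{Oracle Inequality for Pruned Trees}

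Suppose now that we observe $n\ge2$ independent draws from $P$, and that $\cH$ has VC dimension at most $d$, where $d\ge1$. We make the usual measurability assumptions. Write $R(T)$ and $R_n(T)$ for the population and empirical misclassification rates of a tree with labelled leaves. Run the algorithm on the empirical measure until it stops. As in cost-complexity pruning \citep{breiman}, let $T_{\mathrm{opt}}$ minimize $R_n(T)+\lambda|T|$ over the pruned subtrees of the result.

\begin{theorem}[Oracle inequality]\label{thm:oracle}
Let $G$ be Gini impurity or entropy. There is a universal constant $C$ such that, if $\lambda\ge Cd\log(n)/n$, then for all $g$, $\theta$ and $\eta$ as in \eqref{eq:train},
\[
\E\big[R(T_{\mathrm{opt}})\big]\le\frac{2L(g)}{1-\theta}+7\lambda^{\eta/(1+\eta)}.
\]
\end{theorem}

For oblique trees in $\mathbb R^p$, we have $d=p+1$, and $\cG$ consists of threshold networks with one hidden layer. If such a network separates the classes with a fixed normalized margin, then the risk is at most a constant times a power of $p\log(n)/n$, and the power does not depend on $p$.

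\section{Sharp Convergence Rates}

We now identify the leading constant in the exponent. The result covers every impurity whose curvature varies regularly on the log-odds scale.

\begin{assumption}[Regular curvature]\label{as:reg}
The impurity $G$ is four times continuously differentiable on $(0,1)$, with $G''<0$. For some $\Lambda<\infty$, the function
\[
W(z)=-\sigma(p)^3G''(p),\qquad p=1/(1+e^{-z}),
\]
satisfies $|(\log W)'|\le\Lambda$ and $|(\log W)''|\le\Lambda$ on $\mathbb R$.
\end{assumption}

This holds whenever $-G''(p)$ is proportional to a power of $p(1-p)$. For Gini impurity, entropy and the square-root impurity, $W(z)$ is proportional to $\cosh^{-3}(z/2)$, $\cosh^{-1}(z/2)$ and $1$, respectively, where the superscripts denote powers.

\begin{theorem}[Sharp upper bound]\label{thm:sharp}
Let $\kappa=1$ and let Assumption~\ref{as:reg} hold. There are $\gamma_0>0$ and $C<\infty$, depending only on $G$, such that Assumption~\ref{as:weak} with $\gamma\le\gamma_0$ implies, for every $N\ge1$,
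\[
\err(T_N)\le N^{-\eta},\qquad \eta=\frac{2\gamma^2}{\log2}\,(1-C\gamma^2).
\]
\end{theorem}

The benchmark for this exponent is
\[
r(\gamma)=-\tfrac12\log_2(1-4\gamma^2)=\frac{2\gamma^2}{\log 2}+O(\gamma^4).
\]
The following theorem makes the optimality statement of \citet{km} exact. Its lower bound uses the familiar example in which the tests are nearly independent noisy copies of the label.

\begin{theorem}[The exponent for optimal trees]\label{thm:lower}
Let $\gamma\in(0,1/2)$.
\begin{enumerate}
\item[(i)] For every $N$, there is a finite problem satisfying \eqref{eq:wha} on which every tree $T$ with at most $N$ leaves has
\[
\err(T)\ge\tfrac14N^{-r(\gamma)}\exp\big(-\artanh(2\gamma)\sqrt{\log_2N}\big).
\]
\item[(ii)] Under Assumption~\ref{as:weak}, the square-root impurity with $\kappa=1$ gives $\err(T_N)\le C_\gamma N^{-r(\gamma)}$, where $C_\gamma$ depends only on $\gamma$.
\end{enumerate}
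\end{theorem}

Consider all problems with finite $\cH$ that satisfy \eqref{eq:wha}. Let $N_*(\eps,\gamma)$ be the least $N$ such that each of them admits a tree with at most $N$ leaves and error at most $\eps$. Let $N_G(\eps,\gamma)$ be the least $N$ such that the greedy tree $T_N$ with $\kappa=1$ always has error at most $\eps$.

\begin{corollary}[Greedy and optimal trees]\label{cor:opt}
Under Assumption~\ref{as:reg}, there is a constant $C_G$ such that, for every $\gamma\in(0,1/2)$, as $\eps\to0$,
\[
(1/\eps)^{1/r(\gamma)+o(1)}=N_*(\eps,\gamma)\le N_G(\eps,\gamma)\le(1/\eps)^{1/r(\gamma)+C_G}.
\]
\end{corollary}

The exponent $1/r(\gamma)=(\log2)/(2\gamma^2)+O(1)$ diverges as the tests become weaker. The additional exponent paid for greedy growth stays bounded.

\section{Multiclass and Noisy Labels}

\subsection{Multiclass Trees}

Let $y\in\{1,\dots,k\}$ with $k\ge2$, and let $q_j$ be the class proportions in a node. We use the Gini impurity $4\sum_jq_j(1-q_j)$ or the entropy $-\sum_jq_j\log_2q_j$, and set $\err(t)=w(1-\max_jq_j)$. Earlier multiclass analyses start from other notions of weak learning, based on information \citep{tm} or on an objective that rewards balanced splits \citep{ccb}. We assume only that each class can be weakly distinguished from the rest.

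\begin{theorem}[Multiclass boosting]\label{thm:multi}
Suppose that Assumption~\ref{as:weak} holds for each of the $k$ binary problems ``$y=j$ against $y\ne j$''. Then, for every $N\ge1$,
\[
\err(T_N)\le kN^{-\kappa\gamma^2/(Kk)}.
\]
For $\gamma\le1/4$, there is such a problem on which every tree with error at most $1/4$ has more than $2^{k/(100\gamma^2)}$ leaves.
\end{theorem}

\subsection{Random Classification Noise}

Flipping labels at random multiplies all population Gini gains by a common factor \citep{gms}. Combined with Lemma~\ref{lem:split}, a finite sample version of this fact shows that CART learns the clean target to arbitrary accuracy from polynomially many noisy examples. \citet{ks} studied boosting under this noise model using branching programs. The guarantee of \citet{blmt} for trees allows adversarial noise, at a rate that must shrink with the target error.

\begin{theorem}[Noisy labels]\label{thm:noise}
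Let $f$ satisfy \eqref{eq:wha}, and let $\cH$ have VC dimension at most $d$, where $d\ge1$. Draw $n\ge2$ independent inputs $x_i$ from $P$, and flip each label $f(x_i)$ independently with probability $\beta<1/2$. Let $\hat f$ be the classifier of the tree $T_N$ grown on these data with Gini impurity and $\kappa=1$. There is a universal constant $C$ such that, if $n/\log n\ge CdN^3/(1-2\beta)^2$, then with probability at least $1-2/n$,
\[
P\big(\hat f(x)\ne f(x)\big)\le7N^{-\gamma^2/12}.
\]
\end{theorem}

\section{Conclusion and Future Work}

Under the weak hypothesis assumption, Gini impurity and entropy produce trees whose worst-case size exponent is optimal up to an additive constant. Such trees can be very deep, but their unbalanced splits create few leaves relative to the progress they make. We close with two questions that our results do not answer.

\subsection{Lower Order Terms}

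We have not determined the best constant $C_G$ in Corollary~\ref{cor:opt}. It bounds the remaining worst-case benefit of the square-root impurity, and it can matter when $\gamma$ is not small.

\subsection{Many Classes}

At constant error, the two bounds on $\log N$ in Theorem~\ref{thm:multi} differ by a factor of order $\log k$. We also do not know whether the exponent of $1/\eps$ must grow with $k$.

\appendix

\section{Proofs}

For a test at a mixed node, write $c=(u+v)/2$, $a=(u-v)/2$, and
\[
\delta_L=c-A,\qquad\delta_R=1-c-B,\qquad\delta=\delta_L+\delta_R=1-A-B.
\]
Since $A^2=c^2-a^2$ and $B^2=(1-c)^2-a^2$, we have $\delta_L,\delta_R\ge0$. For $0<c<1$,
\begin{equation}\label{eq:delta}
\delta_L=\frac{a^2}{c+A},\qquad\delta_R=\frac{a^2}{1-c+B},\qquad\delta\ge\frac{a^2}{2c(1-c)}\ge2a^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
If $\tau\in\{0,1\}$, then $u=v=\tau$ and both sides equal one. Exchanging the children if necessary, we may assume that $0<\tau\le1/2$. Since $\min\{u,v\}\le\tau$, the AM-GM inequality gives
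\[
3A^{2/3}=3(uv)^{1/3}\le\max\{u,v\}+2\sqrt{\min\{u,v\}}\le2c+2\sqrt\tau .
\]
Its weighted form gives
\[
A^{1-\eta}\le(1-3\eta)A+3\eta A^{2/3},\qquad B^{1-\eta}\le(1-\eta)B+\eta=B+\eta(A+\delta).
\]
Add these bounds, and use $\delta_L\le\delta$, $\eta\le1/12$ and $2\sqrt\tau\le3\sigma(\tau)$. We obtain
\begin{equation}\label{eq:firsthalf}
A^{1-\eta}+B^{1-\eta}\le1-\delta+\eta\big(2\delta_L+\delta+2\sqrt\tau\big)\le1-\tfrac34\delta+3\eta\sigma(\tau).
\end{equation}

Next, $\tau$ lies between $u$ and $v$, so $|c-\tau|\le|a|$ and $c(1-c)\le\sigma(\tau)^2+|a|$. Also $2|a|=\sigma(\tau)\sqrt\chi$ and $\sigma(\tau)\le1/2$. By \eqref{eq:delta},
\[
\delta\ge\frac{a^2}{2\sigma(\tau)^2+2|a|}=\frac{\sigma(\tau)\chi}{8\sigma(\tau)+4\sqrt\chi}\ge\frac{\sigma(\tau)\omega(\chi)}4 .
\]
Substituting in \eqref{eq:firsthalf} proves the inequality. For the last assertion, note that $\omega$ is increasing, that $\omega(x)\ge x/3$ for $x\le4$, and that $48\eta\le4$.
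\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=\kappa\gamma^2/K\le1/12$. Only mixed nodes are split. By \eqref{eq:greedy} and Lemma~\ref{lem:impurity}(ii), every selected test has $\chi\ge48\eta$. Lemma~\ref{lem:split} then shows that $\Phi_\eta$ never increases, so it is always at most $\Phi_\eta(T_1)\le1$.

Take $N'\le N$ as in \eqref{eq:small}. By \eqref{eq:greedy} and Lemma~\ref{lem:impurity}(ii), every leaf of $T_{N'}$ has $12\eta\,ws^4\le\Delta_{N'}\le1/N$. Hence \eqref{eq:interp} gives
\begin{equation}\label{eq:final}
\sum_{t\in T_{N'}}ws^2\le(12\eta N)^{-\eta}\,\Phi_\eta(T_{N'})\le2N^{-\eta},
\end{equation}
because $(12\eta)^{-\eta}\le e^{1/(12e)}<2$. By \eqref{eq:err}, $\err(T_N)\le\err(T_{N'})\le N^{-\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:train}]
Put $\gamma=\theta/(2\|g\|)$, so that $\eta=\kappa\gamma^2/K$. Call a node \emph{good} if $(1-\theta)\err(t)>L(g,t)$. A good node is mixed, and it has $\gamma(t)\ge\gamma$ by Lemma~\ref{lem:impurity}(iii). If the root is not good, the result follows from \eqref{eq:err}. Otherwise $\gamma\le\gamma(\X)\le1/2$.

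Call a leaf \emph{active} if it and all its ancestors are good. Consider the sum of $(ws)^{1-\eta}$ over the active leaves. Splitting an inactive leaf does not change it. Splitting an active leaf does not increase it, by Lemmas~\ref{lem:split} and~\ref{lem:impurity}(ii). The sum is therefore always at most one. The argument for \eqref{eq:final}, restricted to active leaves, shows that the active leaves of $T_{N'}$ have total error at most $N^{-\eta}$.

Group the remaining leaves of $T_{N'}$ according to the first node on their path from the root that is not good. These nodes $t$ are disjoint. By \eqref{eq:err}, the remaining leaves have total error at most
\[
\sum_t\err(t)\le\sum_t\frac{L(g,t)}{1-\theta}\le\frac{L(g)}{1-\theta}.
\]
Since $\err(T_N)\le\err(T_{N'})$, the proof is complete.
\end{proof}

Several proofs use the following \emph{majority problem}. Fix $M$ and put $m=\lceil(\frac12+\gamma)M\rceil$. Given $y$, the vector $z\in\{-1,1\}^M$ is uniform among those with exactly $m$ coordinates equal to $y$. The tests are the coordinates. Then $y$ is a function of $z$, and $M^{-1}\sum_lyz_l\ge2\gamma$ at every point. Averaging over any $Q$ proves \eqref{eq:wha}.

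\begin{proof}[Proof of Proposition~\ref{prop:limits}]
Take the majority problem with $m/M=\frac12+\gamma$ and $P(y=1)=2\eps$. Add a feature that is $0$ when $y=-1$, and is uniform on $\{1,\dots,J\}$, independently of $z$, when $y=1$. Add the $J$ \emph{singleton} tests that recognize its nonzero values. Condition \eqref{eq:wha} still holds. If the value of $J$ chosen below is zero, there is nothing to prove.

Suppose that fewer than $J/2$ splits have been made, all with singleton tests. There is then one mixed leaf, and it has $\err(t)>\eps$ and $\eps<q\le2\eps$. At this leaf, a coordinate test has $|u-v|=2\gamma$ and $\tau\in[1/4,3/4]$, so $\chi<22\gamma^2$. An unused singleton test has $v=0$, $u\ge1/J$ and $\tau=qu\ge\eps/J$.

For (i), take $J=\lfloor1/(44\gamma^2\eps)\rfloor$. The singleton test has $\chi\ge u/q\ge22\gamma^2$. By Lemma~\ref{lem:impurity}(i), Gini impurity prefers it to every coordinate.

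For (ii), take $J=\lfloor(\eps/e)\exp(1/(88\gamma^2\eps))\rfloor$, and measure information in nats within the leaf. A coordinate has information gain at most $q\chi<44\gamma^2\eps$ and split entropy above $1/2$. Its gain ratio is thus below $88\gamma^2\eps$. The singleton test has information gain at least $\tau\log(1/q)\ge\tau$ and split entropy at most $\tau\log(e/\tau)$. Its gain ratio is at least $1/\log(eJ/\eps)\ge88\gamma^2\eps$.

In both cases, induction shows that the error exceeds $\eps$ until at least $J/2$ singleton tests have been applied along a single path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Take $C=C_0/2$, with $C_0$ from Lemma~\ref{lem:vc}, so that $\lambda\ge1/n$. We may assume that $\lambda\le1$. Every $T_N$ is a pruned subtree of the final tree. On the event in Lemma~\ref{lem:vc},
\[
R(T_{\mathrm{opt}})\le2\big(R_n(T_{\mathrm{opt}})+\lambda|T_{\mathrm{opt}}|\big)\le2R_n(T_N)+2\lambda N .
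\]
Apply Theorem~\ref{thm:train} to the empirical measure and take expectations. This gives
\[
\E[R(T_{\mathrm{opt}})]\le\frac{2L(g)}{1-\theta}+2N^{-\eta}+2\lambda N+\frac1n .
\]
Now choose $N=\lceil\lambda^{-1/(1+\eta)}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
At a mixed node, let $z_0=\log(q/(1-q))$ and
\[
D=\frac{\Delta(h,t)}{2wsW(z_0)},\qquad\nu=|c-\tfrac12|.
\]
The selected test maximizes $D$ at its node. Constants in this proof depend only on $G$, and $\gamma$ and $\eta$ are taken sufficiently small in terms of $G$.

\medskip\noindent\emph{Step 1: if $|a|\ge\gamma$, then $D\ge2\gamma^2(1-C_1\gamma^2)$.}
We may assume that $D\le2\gamma^2$. Lemma~\ref{lem:hell}(i) gives $\delta\le2e^{2\Lambda}\gamma^2$. By \eqref{eq:delta}, it follows that $c(1-c)\ge e^{-2\Lambda}/4$ and $|a|\le e^\Lambda\gamma$, and also that $\delta\ge2\gamma^2(1+4\nu^2)$. Lemma~\ref{lem:hell}(iii) now yields
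\[
D\ge2\gamma^2(1+4\nu^2)(1-C\gamma\nu-C\gamma^2)\ge2\gamma^2(1+4\nu^2-2C\gamma\nu-2C\gamma^2).
\]
Minimizing over $\nu$ proves the claim.

\medskip\noindent\emph{Step 2: if $A^{1-\eta}+B^{1-\eta}>1$, then $D\le\eta(\log2+C_2\eta)$.}
The hypothesis forces $A,B>0$, so $u,v\in(0,1)$. By symmetry, assume that $c\le1/2$. Then $A\le B$, and $\delta_R\le\delta_L$ by \eqref{eq:delta}. Since
\[
B^{1-\eta}\le(1-c)^{1-\eta}\le1-(1-\eta)c,
\]
we have $A^{1-\eta}>(1-\eta)c$. Thus $Z=c/A\ge1$ satisfies
\[
Z<\frac{A^{-\eta}}{1-\eta},\qquad\log Z\le\eta\big(2+\log(1/A)\big),\qquad\delta\le2A(Z-1)\le2AZ\log Z .
\]
When $(2\Lambda+1)\eta\le1/4$, Lemma~\ref{lem:hell}(ii) therefore gives
\[
\max\{D,\delta\}\le(2Z)^{2\Lambda}\delta\le C\eta A^{3/4}\big(2+\log(1/A)\big)\le C_3\eta\sqrt A .
\]
If $C_3\sqrt A\le\log2$, the claim holds. Otherwise $A$, $B$, $c$ and $1-c$ are bounded away from zero. Moreover $\delta=O(\eta)$, and $a^2=O(\eta)$ by \eqref{eq:delta}. Since $A=c+O(\eta)$ and $B=1-c+O(\eta)$,
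\[
1<A^{1-\eta}+B^{1-\eta}=1-\delta+\eta\Big(c\log\frac1c+(1-c)\log\frac1{1-c}\Big)+O(\eta^2).
\]
The entropy in parentheses is at most $\log2-2\nu^2$, by Pinsker's inequality. Hence $\delta\le\eta(\log2-2\nu^2+C\eta)$, and Lemma~\ref{lem:hell}(iii) gives
\[
D\le\delta(1+C\sqrt\eta\,\nu+C\eta)\le\eta\big(\log2-2\nu^2+C'\sqrt\eta\,\nu+C'\eta\big).
\]
Maximizing over $\nu$ proves the claim.

\medskip\noindent\emph{Step 3: conclusion.}
Apply Step 1 to advantages increasing to $\gamma$. At every mixed node, we get
\[
\sup_hD\ge2\gamma^2(1-C_1\gamma^2)\ge\gamma^2 .
\]
Choose the constant $C$ in the definition of $\eta$ large, and then $\gamma_0$ small, so that $\eta>0$ and $\eta(\log2+C_2\eta)<2\gamma^2(1-C_1\gamma^2)$. By Step 2, no selected split increases $\Phi_\eta$.

Since $s=1/\cosh(z_0/2)\le2e^{-|z_0|/2}$, we have $W(z_0)\ge W(0)e^{-\Lambda|z_0|}\ge W(0)(s/2)^{2\Lambda}$. With $N'$ as in \eqref{eq:small}, every leaf of $T_{N'}$ therefore has $ws^{1+2\Lambda}\le C_4/(\gamma^2N)$. Because $2\Lambda\eta\le1$,
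\[
\err(T_N)\le\frac12\sum_{t\in T_{N'}}ws^2\le\frac12\sum_{t\in T_{N'}}(ws)^{1-\eta}(ws^{1+2\Lambda})^\eta\le\frac12\Big(\frac{C_4}{\gamma^2}\Big)^\eta N^{-\eta}.
\]
The factor $(C_4/\gamma^2)^\eta$ tends to one as $\gamma\to0$, so it is at most two if $\gamma_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $r=r(\gamma)$ and $b=\artanh(2\gamma)$.

(i) Take the majority problem with equally likely classes. We may assume that no path of $T$ tests a coordinate twice. Consider a leaf at depth $D_t<N$, and let $S_t$ be the sum of the answers along its path. As $M\to\infty$, any fixed number of coordinates become independent given $y$, so
\[
P(t\mid y)\longrightarrow(\tfrac12+\gamma y)^{(D_t+S_t)/2}(\tfrac12-\gamma y)^{(D_t-S_t)/2}=2^{-(1+r)D_t}e^{ybS_t}.
\]
For each $M$, this probability depends only on $(D_t,S_t,y)$, which takes finitely many values. Hence one large $M$ ensures, for all such trees, that
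\[
\err(T)\ge\frac14\sum_{t\in T}2^{-D_t}\,2^{-rD_t}e^{-b|S_t|}.
\]
The weights $2^{-D_t}$ are the law of the leaf reached by fair coin tosses. Under this law, $\E[D_t]$ is the entropy of the leaf in bits, so it is at most $\log_2N$. Optional stopping gives $\E[S_t^2]=\E[D_t]$, so $\E|S_t|\le\sqrt{\log_2N}$. Jensen's inequality completes the proof.

(ii) For the square-root impurity, $\Delta(h,t)=ws\,\delta$. By the Cauchy-Schwarz inequality,
\[
(A+B)^2\le(u+1-v)(v+1-u)=1-(u-v)^2 .
\]
Thus $\sup_h\delta\ge\delta_0=1-2^{-r}$ at every mixed node. With $\eta=r/(1+r)$, every selected split satisfies
\[
A^{1-\eta}+B^{1-\eta}\le2^\eta(A+B)^{1-\eta}\le2^{\eta-r(1-\eta)}=1 .
\]
Therefore $I_N=\sum_{t\in T_N}ws$ is at most $\max_{t\in T_N}(ws)^\eta\le(\Delta_N/\delta_0)^\eta$. Equivalently, $I_{N+1}\le I_N-\delta_0I_N^{1+1/r}$. As long as $I_{N+1}>0$, convexity of $x\mapsto x^{-1/r}$ gives $I_{N+1}^{-1/r}\ge I_N^{-1/r}+\delta_0/r$. It follows that $\err(T_N)\le I_N\le(1+(N-1)\delta_0/r)^{-r}$.
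\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
The formula for $N_*$ follows from Theorem~\ref{thm:lower}, and $N_*\le N_G$ by definition. For $\gamma\le\gamma_0$, after decreasing $\gamma_0$ if necessary, the exponent in Theorem~\ref{thm:sharp} satisfies $1/\eta\le1/r(\gamma)+O(1)$. For $\gamma>\gamma_0$, apply that theorem with $\gamma_0$ and enlarge $C_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Put $\eta=\kappa\gamma^2/(Kk)$. A subscript $j$ refers to the binary problem for class $j$. Consider a node with $S=\max_js_j>0$. Put $\rho_j=s_j/S$, and restrict sums to the classes with $s_j>0$. For a given test, let $X=\sum_j\rho_j^2\chi_j$.

The Gini gain is the sum of the binary Gini gains. By Lemma~\ref{lem:impurity}(i),
\[
\sup_h\Delta(h,t)\ge4\gamma^2wS^4,\qquad\Delta(h,t)\le wS^4X/4 .
\]
The entropy gain is $w$ times the mutual information between $y$ and $h$ in the node, so it dominates each binary entropy gain. Using Lemma~\ref{lem:impurity}(i) and \eqref{eq:kl},
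\[
\sup_h\Delta(h,t)\log2\ge2\gamma^2wS^2,\qquad\Delta(h,t)\log2\le w\sum_jq_j(1-q_j)^2\chi_j\le wS^2X/4 .
\]
In both cases, $\kappa\sup_h\Delta(h,t)\ge12k\eta\,wS^4$, and every selected test has $X\ge48k\eta$.

The function $\omega$ is subadditive, because $\omega(x)/x$ is decreasing. It also satisfies $\rho^{1-\eta}\omega(x)\ge\rho\,\omega(x)\ge\omega(\rho^2x)$ for $0\le\rho\le1$. All classes share the same $\tau$, so Lemma~\ref{lem:split} gives, for a selected test,
\[
\sum_j\rho_j^{1-\eta}\big(A_j^{1-\eta}+B_j^{1-\eta}-1\big)\le-3\sigma(\tau)\Big(\frac{\omega(X)}{16}-k\eta\Big)\le0,
\]
where we used $48k\eta\le4$. Thus $\sum_{t\in T}\sum_j(ws_j)^{1-\eta}$ never increases, and it is at most $k$.

The impurity of the root is at most $2k$, so $\Delta_{N'}\le2k/N$ for some $N'\le N$. Every leaf of $T_{N'}$ then has $wS^4\le1/(6\eta N)$. Since $1-\max_jq_j\le\sum_jq_j(1-q_j)$, inequality \eqref{eq:interp} yields
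\[
\err(T_N)\le\frac14\sum_{t\in T_{N'}}\sum_jws_j^2\le\frac k4(6\eta N)^{-\eta}\le kN^{-\eta}.
\]

For the lower bound, let $y$ be uniform. Given $y$, let $x$ consist of $k$ independent blocks from the majority problem, where block $j$ has a positive majority exactly when $y=j$. Fix $N=\lfloor2^{k/(100\gamma^2)}\rfloor$. As in the proof of Theorem~\ref{thm:lower}(i), the error of trees with at most $N$ leaves converges uniformly, as $M\to\infty$, to their error in the model with conditionally independent coordinates. It suffices to bound the latter below by a constant larger than $1/4$.

Take such a tree, with no repeated test on a path and with prediction $\hat y$. Let $P_j$ be the law of its leaf given $y=j$. Let $P_0$ be the law when all coordinates are independent with mean $-2\gamma$. Let $D_j$ be the number of tests in block $j$ along the path. For $\gamma\le1/4$, the chain rule gives
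\[
\KL(P_0\|P_j)=2\gamma\log\Big(\frac{1+2\gamma}{1-2\gamma}\Big)\E_0[D_j]\le9\gamma^2\E_0[D_j].
\]
Under $P_0$, each answer has entropy at least $3/4$ bits, so $\sum_j\E_0[D_j]\le\frac43\log_2N$. By the inequalities of Pinsker and Jensen, the accuracy is
\[
\frac1k\sum_jP_j(\hat y=j)\le\frac1k+\frac1k\sum_j\sqrt{\KL(P_0\|P_j)/2}\le\frac12+\sqrt{\frac{6\gamma^2\log_2N}k}<0.746.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Put $\rho=1-2\beta$, $\xi_i=y_i-\rho f(x_i)$, $\zeta=\rho/(2N)$ and $\eta=\gamma^2/12$. Let $\langle\cdot,\cdot\rangle_n$ be the empirical inner product, and condition on the inputs. Consider the constant function and the empirical stumps \eqref{eq:stump} at all nodes of depth less than $N$. By Sauer's lemma, they give at most $(3(n+1)^d)^N$ distinct vectors on the sample, each of unit empirical norm. For each such $\psi$, Hoeffding's inequality bounds the probability of $|\langle\xi,\psi\rangle_n|>\zeta$ by $2e^{-n\zeta^2/2}$. If $C$ is large, then with probability at least $1-1/n$,
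\begin{equation}\label{eq:noise}
|\langle\xi,\psi\rangle_n|\le\zeta\quad\text{for all these }\psi .
\end{equation}

Assume \eqref{eq:noise}. Let $\Delta^\circ$ denote gains computed from the clean labels $f(x_i)$, and let $\Delta^*$ be the largest clean gain in the current tree. By Lemma~\ref{lem:impurity}(i), $|\sqrt\Delta-\rho\sqrt{\Delta^\circ}|\le\zeta$ for every candidate split in the first $N$ steps. If $\Delta^*>4/N$, the algorithm does not stop, and its selected split has
\[
\rho\sqrt{\Delta^\circ}\ge\rho\sqrt{\Delta^*}-2\zeta\ge\rho\sqrt{\Delta^*}/2 .
\]
This step satisfies \eqref{eq:greedy} for the clean labels with $\kappa=1/4$, and its clean gain exceeds $1/N$. Hence there is a first index $N'\le N$ with $\Delta^*\le4/N$. The clean empirical measure satisfies Assumption~\ref{as:weak}, by \eqref{eq:wha}. So, with clean labels, $\Phi_\eta(T_{N'})\le1$, and every leaf of $T_{N'}$ has $12\eta\,ws^4\le\Delta^*/4\le1/N$. Thus \eqref{eq:final} holds.

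Let $\Pi$ be the empirical projection onto functions that are constant on the leaves of $T_N$. The clean Gini impurity of $T_N$ equals $\|f-\Pi f\|_n^2$, and it is at most $2N^{-\eta}$. The constant function and the stumps at the internal nodes form an orthonormal basis of the range of $\Pi$ \citep[Lemma~1]{cck}. Hence $\|\Pi\xi\|_n^2\le N\zeta^2$, and
\[
\|f-\Pi y/\rho\|_n^2=\|f-\Pi f\|_n^2+\|\Pi\xi\|_n^2/\rho^2\le3N^{-\eta}.
\]
At every sample point where $\hat f\ne f$, we have $|f-\Pi y/\rho|\ge1$. The clean training error is therefore at most $3N^{-\eta}$. Apply Lemma~\ref{lem:vc} to the clean sample. Outside a further event of probability $1/n$, it gives $P(\hat f\ne f)\le6N^{-\eta}+C_0Nd\log(n)/n$. The last term is at most $N^{-2}$ if $C\ge C_0$.
\end{proof}

\section{Technical Lemmas}

\subsection{Impurity Bound}

For a split with $w>0$ and $0<\tau<1$, define the normalized stump
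\begin{equation}\label{eq:stump}
\psi(x)=\frac{(1-\tau)\one(x\in t_L)-\tau\one(x\in t_R)}{\sqrt{w\tau(1-\tau)}} .
\end{equation}
Lower bounds on the gain like those in part (i) below are due to \citet{km}. Part (iii) adapts the averaging argument of \citet{cck} to the hinge loss.

\begin{lemma}[Impurity bound]\label{lem:impurity}
\leavevmode
\begin{enumerate}
\item[(i)] For Gini impurity, $\Delta(h,t)=(\E[y\psi(x)])^2$. At a mixed node,
\begin{align*}
ws^4(u-v)^2&\le\Delta(h,t)=ws^4\chi/4&&\text{for Gini impurity},\\
ws^2(u-v)^2/2&\le\Delta(h,t)\log2\le ws^2\chi/4&&\text{for entropy}.
\end{align*}
\item[(ii)] Let $t$ be mixed with $\gamma(t)\ge\gamma$, and let $\eta=\kappa\gamma^2/K$. For either impurity, $\kappa\sup_h\Delta(h,t)\ge12\eta\,ws^4$, and every test with gain at least $\kappa\sup_h\Delta(h,t)$ has $\chi\ge48\eta$.
\item[(iii)] If $t$ is mixed and $g\in\cG$, then $2\|g\|\gamma(t)\ge1-L(g,t)/\err(t)$.
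\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $0<\tau<1$. The Gini impurity of a node is the variance of $y$ in it. The variance decomposition gives
\[
\Delta(h,t)=4w\tau(1-\tau)\big(q(t_L)-q(t_R)\big)^2=(\E[y\psi(x)])^2 .
\]
At a mixed node, $q(t_L)-q(t_R)=q(1-q)(u-v)/(\tau(1-\tau))$. This gives $\Delta(h,t)=ws^4\chi/4$, and $\chi\ge4(u-v)^2$ gives the lower bound.

For entropy, $\Delta(h,t)\log2=w\big(q\KL(u\|\tau)+(1-q)\KL(v\|\tau)\big)$, where $\KL$ is the divergence between Bernoulli laws. Pinsker's inequality and $\log x\le x-1$ give
\begin{equation}\label{eq:kl}
2(p-\tau)^2\le\KL(p\|\tau)\le\frac{(p-\tau)^2}{\tau(1-\tau)} .
\end{equation}
It remains to note that $q(u-\tau)^2+(1-q)(v-\tau)^2=s^2(u-v)^2/4$.

(ii) By (i), the supremum is at least $4\gamma^2ws^4$ for Gini impurity and at least $2\gamma^2ws^2/\log2$ for entropy. This proves the first claim. Comparing with the upper bounds in (i) gives $\chi\ge16\kappa\gamma^2$ and $\chi\ge8\kappa\gamma^2$, respectively.

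(iii) Let $\E_\pm$ denote expectation given $x\in t$ and $y=\pm1$. For $g=\alpha_0+\sum_l\alpha_lh_l$,
\[
\E_+[g]-\E_-[g]=2\sum_{l\ge1}\alpha_l(u_l-v_l)\le4\gamma(t)\sum_{l\ge1}|\alpha_l| .
\]
On the other hand, $yg\ge1-(1-yg)_+$, and each class has mass at least $\err(t)$ in $t$. Hence
\[
\E_+[g]-\E_-[g]=\E_+[yg]+\E_-[yg]\ge2-2L(g,t)/\err(t).
\]
Combine the two bounds and take the infimum over representations of $g$.
\end{proof}

\subsection{Comparison with the Hellinger Distance}

The quantity $\delta$ is the squared Hellinger distance between the laws of the test in the two classes. We compare a general gain with it by integrating against the curvature of $G$, a standard device in the study of proper losses \citep{rw}.

\begin{lemma}[Hellinger comparison]\label{lem:hell}
Let Assumption~\ref{as:reg} hold. At a mixed node, put $z_0=\log(q/(1-q))$ and $D=\Delta(h,t)/(2wsW(z_0))$.
\begin{enumerate}
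\item[(i)] $D\ge e^{-2\Lambda}\delta$.
\item[(ii)] If $u,v\in(0,1)$ and $c\le1/2$, then $D\le(2c/A)^{2\Lambda}\delta$.
\item[(iii)] For every $c_1>0$, there are $a_1>0$ and $C$, depending only on $c_1$ and $\Lambda$, such that $c(1-c)\ge c_1$ and $|a|\le a_1$ imply
\[
|D-\delta|\le C\delta\big(|a|\,|c-\tfrac12|+a^2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
First let $u,v\in(0,1)$. The class proportions $q_L$ and $q_R$ of the children have log-odds $z_0+\ell_L$ and $z_0+\ell_R$, where
\[
\ell_L=\log\frac uv=2\artanh\frac ac,\qquad\ell_R=\log\frac{1-u}{1-v}=-2\artanh\frac a{1-c}.
\]
Since $\tau q_L+(1-\tau)q_R=q$, Taylor's formula gives
\[
\frac{\Delta(h,t)}w=\int_q^{q_L}\tau(q_L-p)(-G''(p))\,dp+\int_q^{q_R}(1-\tau)(q_R-p)(-G''(p))\,dp .
\]
Substitute $p=qe^z/(qe^z+1-q)$, which has log-odds $z_0+z$. Then $dp=\sigma(p)^2dz$ and
\[
\tau(q_L-p)=qu(1-p)-(1-q)vp=sA\,\sigma(p)\sinh\frac{\ell_L-z}2 .
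\]
The first integral is thus $sA\int_0^{\ell_L}\sinh\frac{\ell_L-z}2\,W(z_0+z)\,dz$. Moreover,
\[
A\int_0^{\ell_L}\sinh\frac{\ell_L-z}2\,dz=2A\big(\cosh(\ell_L/2)-1\big)=2\delta_L .
\]
The same calculation applies to the second integral. Therefore
\begin{equation}\label{eq:rep}
D=\delta_L\Theta(\ell_L)+\delta_R\Theta(\ell_R),\qquad\Theta(\ell)=\E\Big[\frac{W(z_0+V_\ell)}{W(z_0)}\Big].
\end{equation}
Here $V_\ell$ has density proportional to $|\sinh((\ell-z)/2)|$ between $0$ and $\ell$, and $V_0=0$. With $x=|\ell|/2>0$, integration by parts gives
\begin{equation}\label{eq:mean}
\E|V_\ell|=\frac{2(\sinh x-x)}{\cosh x-1}\le2,
\end{equation}
where the inequality is equivalent to $1-x\le e^{-x}$.

(i) By Assumption~\ref{as:reg}, Jensen's inequality and \eqref{eq:mean}, $\Theta(\ell)\ge\E[e^{-\Lambda|V_\ell|}]\ge e^{-2\Lambda}$. This proves the claim for $u,v\in(0,1)$. For fixed $q$, both $D$ and $\delta$ are continuous in $(u,v)\in[0,1]^2$, so it extends to the boundary.

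(ii) If $c\le1/2$, then $|\ell_R|\le|\ell_L|$. Both values of $\Theta$ in \eqref{eq:rep} are then at most $e^{\Lambda|\ell_L|}\le(2\cosh(\ell_L/2))^{2\Lambda}=(2c/A)^{2\Lambda}$.

(iii) For $|\ell|\le1$, formula \eqref{eq:mean} gives $\E[V_\ell]=\ell/3+O(|\ell|^3)$. By Assumption~\ref{as:reg}, it follows that $\Theta(\ell)=1+b_0\ell+O(\ell^2)$ uniformly in $z_0$, where $b_0=(\log W)'(z_0)/3$ is bounded. Under the stated conditions, $\ell_L$ and $\ell_R$ are $O(|a|)$. Using \eqref{eq:delta},
\[
\delta_L\ell_L+\delta_R\ell_R=a^3\Big(\frac1{c^2}-\frac1{(1-c)^2}\Big)+O(|a|^5)=O\big(|a|^3|c-\tfrac12|+a^4\big).
\]
Substitute in \eqref{eq:rep} and use $\delta\ge2a^2$.
\end{proof}

\subsection{Relative Deviations for Trees}

\begin{lemma}\label{lem:vc}
Let $n\ge2$, and let $\cH$ have VC dimension at most $d$, where $d\ge1$. There is a universal constant $C_0\ge3$ such that, with probability at least $1-1/n$, every tree with labelled leaves satisfies
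\[
R(T)\le2R_n(T)+C_0|T|\,d\log(n)/n .
\]
\end{lemma}

\begin{proof}
We use the relative deviation inequality of Vapnik and Chervonenkis \citep[see][]{ast}. For a class of classifiers with growth function $\mathcal S$, it states that the probability that some member has $R-R_n>x\sqrt R$ is at most $4\mathcal S(2n)e^{-nx^2/4}$. Outside this event, every member has $R\le2R_n+x^2$. For trees with $N$ leaves, there are at most $4^N$ shapes and $2^N$ labellings, so Sauer's lemma gives $\mathcal S(2n)\le8^N(2n+1)^{dN}$. Take $x^2=C_0Nd\log(n)/n$, with $C_0$ so large that the failure probability is at most $2^{-N}/n$, and sum over $N$.
\end{proof}

\end{document}
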